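\documentclass[a4paper,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Cal}{\mathrm{Cal}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\begin{document}

\title{Complete targeted mixing by a time-periodic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Passive tracers are considered in a chain of vortices displaced by a forcing that depends only on height and time. It is proved that a deterministic time-periodic forcing can confine the tracers between exact barriers and make the Poincar\'e map Bernoulli on the whole cell, so that no island survives. This holds for slip and no-slip walls, at every sufficiently low frequency. The proof rests on an exact realization theorem: an area-preserving map supported inside a cell is the Poincar\'e map of such a forcing if and only if its Calabi invariant vanishes.
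\end{abstract}

\maketitle

Stirring by a laminar flow becomes efficient once the paths of the fluid particles are chaotic \cite{Aref,Ottino}. In an incompressible planar flow these paths obey Hamilton's equations, and a periodic forcing usually divides the fluid into a chaotic sea and regular islands. Each part raises a practical difficulty. The islands exchange no fluid with their surroundings, and the sea may carry a dye far from where it is needed.

Targeted mixing aims to remove both difficulties at once. It was introduced by Benzekri, Chandre, Leoncini, Lima and Vittot \cite{BCLLV} for the vortex chain of Ref.~\cite{SoGo}. Their barriers are exact, but the mixing between them is supported by simulations and a Melnikov computation. In this Letter we prove that complete mixing can be achieved with a forcing of the same form.

The channel is $\mathbb R\times[0,\pi]$ and the steady flow has stream function
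\begin{equation}
\Psi_0(x,y)=\alpha W(y)\sin x,\qquad \alpha>0 .
\end{equation}
The profile $W$ is smooth on $[0,\pi]$ and positive inside, with $W(0)=0$ and $W(\pi-y)=W(y)$. We assume either $W'(0)>0$ (slip walls, such as $W=\sin y$ in Ref.~\cite{BCLLV}) or $W'(0)=0<W''(0)$ (no-slip walls). A forcing $f(y,t)$ displaces the rolls along the channel:
\begin{equation}\label{psif}
\Psi_f=\alpha W(y)\sin[x+f(y,t)],\qquad \dot x=-\partial_y\Psi_f,\quad \dot y=\partial_x\Psi_f .
\end{equation}
We allow finitely many switches per period. That is, $f$ is $C^\infty$ on each rectangle $[0,\pi]\times[t_{j-1},t_j]$ of a finite subdivision, and the Poincar\'e map is then $C^\infty$.

For the explicit forcing of Ref.~\cite{BCLLV}, Bachelard \emph{et al.} \cite{Bach} later detected small islands at the original parameters. They also found parameters at which no island is visible numerically. To our knowledge, no periodic forcing of this chain has been proved to be ergodic on a cell. Our main result is the following.

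\textbf{Theorem 1.} \emph{There is $T_*$, depending only on $W$, such that whenever $\alpha T\ge T_*$ some $T$-periodic forcing $f(y,t)$ has a Poincar\'e map $F$ with these properties:}

\emph{$(i)$ Each segment $x=2\pi n$ is invariant under $F$. Its images by the flow therefore form a $T$-periodic impenetrable barrier joining the two walls.}

\emph{$(ii)$ On each cell between consecutive barriers, $F$ has nonzero Lyapunov exponents almost everywhere and is Bernoulli with respect to the normalized area.}

In particular, every invariant subset of a cell has zero or full area, and every square-integrable dye concentration converges weakly to its mean over the cell.

To obtain this forcing we first determine which maps Eq.~(\ref{psif}) can produce. For an open topological disc $D$, let $\cD(D)$ be the group of smooth area-preserving diffeomorphisms with compact support in $D$. Each $g\in\cD(D)$ is the time-one map of a compactly supported Hamiltonian $H_t$ \cite{Smale,Moser}. Its Calabi invariant is $\Cal\,g=\int_0^1\!\int H_t\,dx\,dy\,dt$. This is a homomorphism onto $\mathbb R$. It is unchanged when $D$ is enlarged or when $g$ is conjugated by a map preserving area and orientation. We use two theorems of Banyaga \cite{Ban}: the kernel of $\Cal$ in $\cD(D)$ is a simple group, and for any cover of $D$ by open discs $D_j\subset D$, the groups $\cD(D_j)$ generate $\cD(D)$. Let $C=(0,2\pi)\times(0,\pi)$ be the open cell.

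\textbf{Theorem 2.} \emph{A map $g\in\cD(C)$, repeated periodically along the channel, is exactly the Poincar\'e map of some forcing $f(y,t)$ if and only if $\Cal\,g=0$. In that case it is realized for every sufficiently large $\alpha T$.}

Known routes to mixing do not give these statements. Exponential mixing has been proved on the torus for random shears \cite{BCG}, for randomly translated cellular flows \cite{NS} and for periodic piecewise linear shears \cite{MSW,ELM}. Those flows have no walls or barriers, and they are either random or not smooth in space. Katok \cite{Katok} constructed smooth Bernoulli maps of the disc, but with no constraint on the generating flow. In control theory, Agrachev and Caponigro \cite{AC} realize diffeomorphisms exactly, using controls that depend on all space variables. For Hamiltonians built from functions of the positions alone or the momenta alone, the results of Refs.~\cite{BT,KPS} are approximation theorems. Approximation is not enough here, since an arbitrarily small error may break a barrier or create an island.

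We begin with Theorem 2. Rescale time so that $\alpha=1$, and let $\Phi^t$ be the steady flow. Let $\cG$ be the set of maps of the annulus $(\mathbb R/2\pi\mathbb Z)\times[0,\pi]$ produced by forcings of finite duration. It is a group: forcings can be concatenated, and a forcing $f$ of duration $\tau$ is undone by $f(y,\tau-t)+\pi$. Applying $f=0$ and then $f=\pi$ for equal times gives the identity. Hence any element of $\cG$ is realized in every sufficiently long time.

It is enough to work on the annulus. Indeed, if a forcing produces $g\in\cD(C)$ there, then in the channel it produces $g$ followed by a translation by some $2\pi n$. The mean horizontal displacement is zero for the flow, because $\Psi_f$ vanishes on both walls. It is also zero for $g$, which preserves the cell and its area. Thus $n=0$.

The condition $\Cal\,g=0$ is necessary. For a flow $\varphi_t$ with stream function $\Psi$, Cartan's formula gives
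\[
\varphi_\tau^*(y\,dx)-y\,dx=d\Lambda,\qquad \Lambda=\int_0^\tau(\Psi-y\,\partial_y\Psi)\circ\varphi_t\,dt .
\]
If $\Psi$ vanishes on $y=0$, so does $\Lambda$, which is then determined by $\varphi_\tau$. A compactly supported Hamiltonian for $g$ gives $\int\Lambda=2\,\Cal\,g$. A forcing gives $\int\Lambda=0$, since $\Psi_f$ has zero mean in $x$.

For the converse, the idea is that a change of $f$ at one height acts along a whole material line. If the flow turns these lines through all directions, finding the forcing becomes a problem of tomography.

We use the Nash--Moser theorem in Hamilton's form \cite[Theorem III.1.1.3]{Ham}: a smooth tame map between tame Fr\'echet spaces is locally surjective if its derivative has a smooth tame family of right inverses. Here ``smooth tame'' means that the map and all its derivatives are continuous and locally obey bounds $\|\text{output}\|_n\le C_n(1+\|\text{input}\|_{n+n_0})$. Products, compositions, integrals and inverses of diffeomorphisms have this property \cite[Part II]{Ham}. So do flows of differential equations, by the variational equations, Gronwall's lemma and interpolation.

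Let $B_n$ be the closed disc of radius $n$ centered at $0$. Put $I=[\pi/4,7\pi/4]$, $J=[-6,6]$ and $e(\theta)=(\cos\theta,\sin\theta)$. The linear step is a tame version of Beylkin's inversion of generalized Radon transforms \cite{Bey}.

\textbf{Lemma 1.} \emph{Let $\ell,\mu\in C^\infty(B_4\times I)$, with $\ell-w\cdot e(\theta)$ and $\mu-1$ small in $C^8$. For every smooth $K$ supported in $B_2$, the equation}
\begin{equation}\label{back}
\mathcal Bv(w):=\int_I\mu(w,\theta)\,v(\ell(w,\theta),\theta)\,d\theta=K(w),\qquad w\in B_2,
\end{equation}
\emph{has a solution $v\in C^\infty(J\times I)$ that is linear in $K$ and smooth tame in $(\ell,\mu,K)$.}

To prove it, fix a cutoff $\chi$ equal to $1$ on $B_2$ and supported inside $B_3$. Since $I$ is longer than $\pi$, there is a smooth $\rho$ supported inside $I$ with $\sum_n\rho(\theta+n\pi)=1$. Set
\[
\mathcal R\psi(s,\theta)=\frac{\rho(\theta)}{4\pi^2}\int_{\mathbb R}\!\int_{\mathbb R^2}|\sigma|\,e^{i\sigma(s-\ell(w',\theta))}\chi(w')\psi(w')\,dw'\,d\sigma .
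\]
This is smooth tame in $(\ell,\psi)$. Indeed, in the coordinates $(\ell,\,w'\cdot e(\theta+\pi/2))$ it consists of a multiplication by a Jacobian, an integration over the second coordinate, and the multiplier $|\partial_s|$.

Write $\ell(w,\theta)-\ell(w',\theta)=(w-w')\cdot m$, where $m(w,w',\theta)$ is the average of $\nabla_w\ell$ over the segment $[w',w]$. Then $m=|m|\,e(\beta)$, with $|m|$ close to $1$ and $\beta$ close to $\theta$ in $C^7$. The change of variables $k=\sigma m$ in the oscillatory integral gives $\chi\mathcal B\mathcal R=\Op(a)$, where
\[
\Op(a)\psi(w)=\frac1{4\pi^2}\iint e^{i(w-w')\cdot k}\,a(w,w',\arg k)\,\psi(w')\,dw'\,dk .
\]
The amplitude $a$ is obtained by expressing
\[
\frac{\chi(w)\chi(w')\,\mu(w,\theta)\,\rho(\theta)}{|m|^2\,\partial_\theta\beta}
\]
as a function of $(w,w',\beta)$ and summing over the translates of $\beta$ by multiples of $\pi$. For $\ell=w\cdot e(\theta)$ and $\mu=1$ it equals $\chi(w)\chi(w')$. In general, $b=a-\chi(w)\chi(w')$ is therefore small in $C^6$ and smooth tame in $(\ell,\mu)$, and
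\begin{equation}\label{param}
\chi\mathcal B\mathcal R=\chi^2+\Op(b).
\end{equation}

Fourier transforming $b$ in $(w,w')$ writes $\Op(b)$ as a superposition of bounded Fourier multipliers, composed on both sides with multiplications by plane waves. This gives $\|\Op(b)\|_{L^2\to L^2}\le \mathrm{const}\,\|b\|_{C^5}\le1/2$. Thus $\psi+\Op(b)\psi=K$ has a unique solution in $L^2$, and it is supported in $B_3$.

The commutator of $\partial_{w_j}$ with $\Op(b)$ is $\Op(\partial_{w_j}b+\partial_{w'_j}b)$. Taking difference quotients shows inductively that $\psi$ is smooth, with
\[
\|\psi\|_{H^n}\le C_n\Big(\|K\|_{H^n}+\sum_{j=1}^n\|b\|_{C^{j+5}}\|\psi\|_{H^{n-j}}\Big).
\]
By interpolation, each term of the sum is at most a constant times $\|b\|_{C^6}\|\psi\|_{H^{n-1}}+\|b\|_{C^{n+5}}\|\psi\|_{L^2}$. Interpolating once more to absorb $\|\psi\|_{H^{n-1}}$, we get
\[
\|\psi\|_{H^n}\le C_n'\big(\|K\|_{H^n}+\|b\|_{C^{n+5}}\|K\|_{L^2}\big).
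\]
The resolvent identity shows that $\psi$ is continuous in $b$, with derivative $-(1+\Op(b))^{-1}\Op(\delta b)\psi$. Iterating this formula shows that $\psi$ is smooth tame in $(b,K)$. By Eq.~(\ref{param}), $v=\mathcal R\psi$ solves Eq.~(\ref{back}), which proves Lemma 1.

We now pass to the nonlinear problem. Call an open disc $D$ \emph{controlled} if every element of $\cD(D)$ agrees on $D$ with an element of $\cG$. Nothing is required outside $D$.

\textbf{Lemma 2.} \emph{The interior of the annulus contains a controlled disc.}

Let $(X(t),Y(t))$ solve $\dot X=-W'(Y)/\sqrt2$ and $\dot Y=W(Y)/\sqrt2$, with $Y$ running from $\pi/8$ to $7\pi/8$. We use $\theta=2Y\in I$ as time. For small $r>0$ and $u\in C^\infty(J\times I)$, consider
\begin{equation}\label{fu}
f_u(y,t)=\frac\pi4-X+\frac\kappa2(y-Y)^2+r^2u\Big(\frac{y-Y}r,\theta\Big),\qquad \kappa=-4-2\frac{W''(Y)}{W(Y)} .
\end{equation}
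Here $u$ is extended smoothly in any way, since the orbits used below do not see the extension. In the variables $(x,y)=(X+r\xi,Y+r\eta)$ and the time $\theta$, the Hamiltonian is $\mathcal H(\xi,\eta,\theta,u(\eta,\theta))$, where
\[
\mathcal H(\xi,\eta,\theta,v)=\frac{W(Y+r\eta)\sin\!\big[\frac\pi4+r\xi+r^2(\frac\kappa2\eta^2+v)\big]-\frac1{\sqrt2}\big[W+r\xi W+r\eta W'\big]}{\sqrt2\,r^2\,W}.
\]
When no argument is shown, $W$ and its derivatives are taken at $Y$. The numerator is $O(r^2)$, so $\mathcal H$ extends smoothly to $r=0$, where
\[
\mathcal H=-\frac{\xi^2}4+\frac{W'}{2W}\,\xi\eta+\frac14\Big(\frac{W''}W+\kappa\Big)\eta^2+\frac v2 .
\]
For $r=0$ and $u=0$ the equations of motion are
\[
\frac{d\xi}{dY}=-\frac{W'}W\xi-\Big(\frac{W''}W+\kappa\Big)\eta,\qquad \frac{d\eta}{dY}=-\xi+\frac{W'}W\eta .
\]
They give $d^2\eta/dY^2=(2W''/W+\kappa)\eta=-4\eta$. Hence $\eta=w\cdot e(\theta)$, where $w$ is an invertible linear function of the initial point $(\xi,\eta)$. We use this $w$ as a coordinate on initial points, for all $r$.

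For $w\in B_5$, let $\ell_u(w,\theta)$ and $\mu_u(w,\theta)$ be the values of $\eta$ and $2\partial_v\mathcal H$ along the orbit of $w$. They tend to $w\cdot e(\theta)$ and $1$ in $C^8$ as $r\to0$ and $u\to0$. We fix $r>0$ so small that Lemma 1 applies for all $u$ near $0$.

Let $g_u\in\cG$ be the map of $f_u$ followed by the inverse of the map of $f_0$. In the coordinate $w$ it is close to the identity on $B_4$, and it is smooth tame in $u$. By the first variation formula for Hamiltonian flows, $(Dg_u)^{-1}\delta g_u$ is the Hamiltonian vector field of the integral of $\delta\mathcal H$ along orbits. In the coordinate $w$ its Hamiltonian is
\[
K=c\,\mathcal B_u\delta u ,
\]
where $c\ne0$ is a constant and $\mathcal B_u$ is the operator (\ref{back}) built from $(\ell_u,\mu_u)$.

Write $w=(q,p)$, $g_u(w)=(q',p')$ and $\pi_u(w)=(q,p')$. The generating function $S_u(q,p')$ is defined on $B_1$ by
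\[
p=p'+\partial_qS_u,\qquad q'=q+\partial_{p'}S_u,\qquad S_u(0)=0 .
\]
Varying these relations at fixed $(q,p')$ gives
\begin{equation}\label{dS}
\delta S_u=-c\,(\mathcal B_u\delta u)\circ\pi_u^{-1}+\mathrm{const}.
\end{equation}
Given $\delta S\in C^\infty(B_1)$ vanishing at $0$, extend it by a tame linear extension operator to a function $E\,\delta S$ supported in $B_{3/2}$. Lemma 1 with right-hand side $-c^{-1}(E\,\delta S)\circ\pi_u$ then solves Eq.~(\ref{dS}) for $\delta u$. This is a smooth tame family of right inverses for the derivative of $u\mapsto S_u$.

By the Nash--Moser theorem, the functions $S_u$ cover a neighborhood of $0$ in $\{S\in C^\infty(B_1):S(0)=0\}$. Let $D=\{|w|<1/2\}$. Every element of $\cD(D)$ close enough to the identity in $C^\infty$ has generating function $S_u$ for some $u$, so it agrees with $g_u$ on $D$. The elements of $\cD(D)$ that agree on $D$ with an element of $\cG$ form a group. Any isotopy can be cut into small steps, so this group is all of $\cD(D)$. Lemma 2 follows.

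It remains to remove the uncontrolled motion outside the disc. We do this with commutators, in the manner of Epstein's simplicity argument \cite{Eps}.

Take an interior point $z=(x,y)$ and an open horizontal band containing it. Let $f(y)$ be a steady forcing with compact support in the band, and let $\Phi_f^s$ be its flow. For small $|s|$, the map $\Phi^{-s}\Phi_f^s\in\cG$ is supported in the band. Its velocity at $z$, for $s=0$, is
\[
\Big(-W'[\sin(x+f)-\sin x]-Wf'\cos(x+f),\ \ W[\cos(x+f)-\cos x]\Big).
\]
Choose $f(y)$ so that $\cos(x+f)\notin\{0,\cos x\}$. Two different values of $f'(y)$ then give two independent velocities. Thus the orbits of $\cG$ in the open annulus are open, and $\cG$ is transitive there. By conjugation, every interior point lies in a controlled disc.

For small $s>0$, the height along the curve $\Phi^s(\{y=\pi/2\})$ is $\pi/2+sW(\pi/2)\cos x+O(s^2)$ in $C^2$. The curve therefore has a unique highest point, at some height $y_*$. Let $D$ be a controlled disc containing that point. For small $\delta>0$, the regions
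\[
Z_1=\Phi^s(\{y\le\pi/2\}),\qquad Z_2=\{y\ge y_*-\delta\}
\]
meet in a compact set $Z\subset D$ with an interior point $z$.

Conjugating the maps of the previous paragraph by $\Phi^s$, we find $g_1\in\cG$ near the identity, supported in $Z_1$, that changes the height of $z$. Next we choose $g_2\in\cG$ near the identity that moves $z$ and is supported in a band inside $Z_2$ missing $g_1(z)$. Then $g_2g_1(z)=g_1(z)\ne g_1g_2(z)$. Hence $\gamma=g_1g_2g_1^{-1}g_2^{-1}$ is not the identity.

The support of $\gamma$ lies in $Z\cup g_1Z\cup g_2Z\subset D$. Indeed, if a point outside this set is moved by one of the two maps, then both it and its preimage under that map are fixed by the other map.

Now let $\varphi\in\cD(D)$, and let $g\in\cG$ agree with $\varphi$ on $D$. Then $\varphi\gamma\varphi^{-1}=g\gamma g^{-1}\in\cG$, whatever $g$ does outside $D$. So $\cG$ contains the normal subgroup of $\cD(D)$ generated by $\gamma$. This subgroup contains a nontrivial commutator, which lies in $\ker\Cal$. By Banyaga's simplicity theorem it contains the whole kernel. By transitivity, $C$ is covered by discs $D_j\subset C$ such that the kernel of $\Cal$ in each $\cD(D_j)$ lies in $\cG$.

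Finally, let $g\in\cD(C)$ with $\Cal\,g=0$. Write $g=g_1\cdots g_n$ with $g_j\in\cD(D_j)$. After inserting identity factors, we may assume that consecutive discs overlap. For $0<j<n$, choose $\varphi_j$ supported in a small disc in $D_j\cap D_{j+1}$, with $\Cal\,\varphi_j=\Cal(g_1\cdots g_j)$. Put $\varphi_0=\varphi_n=\mathrm{id}$. Then $g$ is the product of the maps $\varphi_{j-1}g_j\varphi_j^{-1}\in\cD(D_j)$, and each of these has zero Calabi invariant. Hence $g\in\cG$, and Theorem 2 is proved.

We now turn to the mixing of the whole cell. Theorem 2 gives no freedom next to the walls, and a map that is the identity there cannot be ergodic. We therefore need a Bernoulli map that matches the steady flow near the boundary.

\textbf{Lemma 3.} \emph{There is $g\in\cD(C)$ with $\Cal\,g=0$ such that $F=\Phi^1g$ is Bernoulli on $C$, with nonzero Lyapunov exponents almost everywhere.}

As in Katok's construction \cite{Katok}, we start from a quotient of a toral automorphism and slow it down at four singular points. One of these points is opened into a boundary, as in the blow-ups of Refs.~\cite{AP,Berger}. The new requirements are the prescribed flow near that boundary and the vanishing of $\Cal$.

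We use the following two-dimensional case of the theorem of Katok and Burns \cite[Sec.~4]{KB}, which builds on Wojtkowski's cone criterion \cite{Woj}. Let $F$ be a smooth area-preserving diffeomorphism of a closed surface, and let $U$ be an open connected invariant set. Suppose that $U$ carries a continuous quadratic form $Q$ of signature $(1,1)$ with $Q(DFv)\ge Q(v)$. Suppose also that for every $z\in U$ there is $n\ge1$ such that
\[
Q(DF^{-n}v)<Q(v)<Q(DF^nv)\quad\text{for all nonzero } v\in T_zU .
\]
Then $F|_U$ is Bernoulli and has nonzero exponents almost everywhere.

Three local Hamiltonian models enter the construction. Each has an entry section and an exit section, both parametrized by the value $h$ of the Hamiltonian near $0$. The level $h=0$ consists of one incoming and one outgoing separatrix. An orbit with $h\ne0$ goes from entry to exit in a time $\tau_j(|h|)$. Each model also has an area-preserving involution that changes the sign of $h$ and exchanges the sections.

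Model 0 is the Hamiltonian $-\lambda s_1s_2$ on the punctured plane, with $s$ and $-s$ identified. Its flow is $(e^{\lambda t}s_1,e^{-\lambda t}s_2)$. The sections are $|s_2|=d$ and $|s_1|=d$, and the involution is $(s_1,s_2)\mapsto(-s_2,s_1)$. The passage time is $\tau_0(h)=\lambda^{-1}\ln(\lambda d^2/h)$.

Model 1 is the Hamiltonian $y(x^2+y^2)$ on the punctured plane. The sections are $x=1$ and $x=-1$, and the involution is $(x,y)\mapsto(-x,-y)$. Here $\dot x=-(x^2+3y^2)$. By homogeneity, the time spent on a whole level curve is a positive constant times $|h|^{-1/3}$. The time spent in $|x|>1$ is smooth at $h=0$. Hence $-h\tau_1'(h)\to+\infty$ as $h\to0^+$.

Model 2 is the steady flow in $C$. The entry and exit sections are short horizontal segments centered at $(\pi,\pi/4)$ and $(\pi,3\pi/4)$. The involution is $\iota(x,y)=(2\pi-x,\pi-y)$. The arcs from entry to exit fill a neighborhood of $\partial C$ in $C$.

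To estimate $\tau_2$, fix a small $y_1>0$ and put $W_1=W(y_1)$. On $(0,y_1]$, regard $\nu=1/W'$ as a function of $W$. Along a streamline $|\dot y|=(W^2-h^2)^{1/2}$. Substituting $W=h\cosh s$ in the four parts of the orbit near the walls gives
\[
\tau_2(h)=4\int_0^{s_*}\nu(h\cosh s)\,ds+(\text{a function smooth at }h=0),\qquad \cosh s_*=W_1/h .
\]
Consequently
\[
-h\tau_2'(h)=4\nu(W_1)\coth s_*-4\int_0^{s_*}h\cosh s\;\nu'(h\cosh s)\,ds+O(h).
\]
For no-slip walls, $\nu'=-W''/W'^3$ is negative. For slip walls $\nu'$ is bounded, so the integral is $O(W_1)$, while $\nu(W_1)$ is close to $1/W'(0)$. In both cases there is $c_0>0$ such that
\begin{equation}\label{twist}
-h\tau_2'(h)\ge c_0\quad\text{for small }h>0 .
\end{equation}

Let $A$ be a power of $\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$ whose eigenvalues $e^{\pm\lambda}$ satisfy $\lambda>2/c_0$. Since $A$ is the identity modulo $2$, it fixes the four points of $\mathbb R^2/L\mathbb Z^2$ at which $s=-s$. Remove these points and identify $s$ with $-s$. The result is a sphere with four punctures and area $L^2/2$.

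Since $A$ is symmetric, it has orthonormal eigencoordinates $(s_1,s_2)$. Near each puncture it is the time-one map of model 0. Fix $d$ so that the four squares $|s_i|\le 2e^\lambda d$ are embedded and disjoint in the torus for all $L\in[\pi,2\pi]$.

For $j=1,2$ and small $h>0$, the difference $\tau_j-\tau_0$ is decreasing and tends to $+\infty$ as $h\to0$. It is integrable at $0$, because $\int\tau_j\,dh$ is an area. Multiplying it by a nonincreasing cutoff, we obtain a smooth nonincreasing function $\Delta_j\ge0$ with
\[
\Delta_j=\tau_j-\tau_0\ \text{ on }(0,h_0/2],\qquad \Delta_j=0\ \text{ on }[h_0,\infty).
\]
We take $h_0$ small, and in particular $h_0<\lambda e^{-2\lambda}d^2$. We use $\Delta=\Delta_2$ at the puncture $s=0$ and $\Delta=\Delta_1$ at the other three.

Near a puncture, each of the sectors $h>0$ and $h<0$ has coordinates $(h,t)$, where $t$ is the flow time from the diagonal $|s_1|=|s_2|$. The area form is $dh\wedge dt$ and the flow is $\partial_t$. Cut along $t=0$ and insert the region
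\[
0\le t\le\Delta(|h|),
\]
giving the old points with $t\ge0$ the new coordinate $t+\Delta(|h|)$. This change preserves $dh\wedge dt$. We obtain a smooth surface $U$, again a sphere with four punctures, with a Hamiltonian flow near each puncture.

Define $F$ on $U$ as the time-one map of that flow in the squares $|s_i|\le d$, and as $A$ elsewhere. The definitions match, because an orbit starting on or outside the boundary of a square cannot reach the cut in unit time.

For $|h|<h_0/2$ the passage time is now exactly $\tau_j$. Match points of $U$ and of model $j$ that have the same $h$ and the same time after entry, or before exit. This identifies the two flows smoothly and preserves area. We can therefore fill three punctures with the origin of model 1, and attach $\partial C$ at the fourth. The result is a closed disc $M$, on which $F$ is smooth and equals $\Phi^1$ near the boundary.

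For small $h_0$ the inserted area is less than $\pi^2$, and it does not depend on $L$. Choose $L\in[\pi,2\pi]$ so that $M$ has area $2\pi^2$, like $C$. The identification near the boundary then extends to an area-preserving diffeomorphism from $M$ onto $\overline C$ \cite{Smale,Moser}. We may thus write $F=\Phi^1g$ with $g\in\cD(C)$.

On the old part of $U$, set $Q=ds_1^2-ds_2^2$. On the diagonal this equals $2\,d|h|\,dt$, as follows from $|s_{1,2}|=(|h|/\lambda)^{1/2}e^{\pm\lambda t}$. In the inserted regions, set
\begin{equation}
Q=2\,d|h|\,\Big(dt-\frac t\Delta\,\Delta'\,d|h|\Big).
\end{equation}
This agrees with the old form at $t=0$ and at $t=\Delta$. It is also continuous where $\Delta$ vanishes, since $0\le t/\Delta\le1$ and $\Delta'=0$ there. Its signature is $(1,1)$.

Along the linearized flow, $\dot Q=2\lambda(ds_1^2+ds_2^2)>0$ in the old part, and $A$ likewise increases $Q$ strictly. In the inserted regions, $\dot Q=-2(\Delta'/\Delta)\,dh^2\ge0$. Every orbit leaves an inserted region in finite time, both forward and backward. The hypotheses on $Q$ are therefore satisfied.

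To place $F$ on a closed surface, extend $W$ to a smooth periodic function and extend $F$ by $\Phi^1$ to the torus. The set $U$ is open, connected, invariant and of full area in $C$. By the Katok--Burns theorem, $F$ is Bernoulli on $C$ with nonzero exponents.

The Calabi invariant vanishes by symmetry. The quarter turn of the torus conjugates $A$ to $A^{-1}$, fixes the puncture $s=0$ and permutes the other three. It extends to the inserted regions by $(h,t)\mapsto(-h,\Delta-t)$, and in models 1 and 2 it becomes their involutions. It therefore defines a smooth area-preserving map $\iota\varphi$, with $\varphi\in\cD(C)$, that conjugates $F$ to $F^{-1}$. Using $\iota\Phi^1\iota^{-1}=\Phi^{-1}$, this relation reads
\[
\Phi^1g^{-1}\Phi^{-1}=\iota\,\big[(\Phi^{-1}\varphi\,\Phi^1)\,g\,\varphi^{-1}\big]\,\iota^{-1}.
\]
Taking Calabi invariants gives $-\Cal\,g=\Cal\,g$, which completes the proof of Lemma 3.

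Theorem 1 now follows. Apply the forcing that Theorem 2 provides for $g$, then $f=0$ for unit time, and call $T_*$ the total duration. For a longer period, add a stage that produces the identity. The Poincar\'e map is $F=\Phi^1g$. It equals $\Phi^1$ near the segments $x=2\pi n$, which gives $(i)$, and Lemma 3 gives $(ii)$.

Theorem 2 also lets one choose the region to be mixed. Let $D_1\subset C$ be any smoothly bounded closed disc, and let $D_2\subset C$ be a disjoint disc, as small as desired. Katok's Bernoulli map of $D_1$ is infinitely tangent to the identity at the boundary \cite{Katok}, so it extends to an element of $\cD(C)$. A twist in $D_2$ cancels its Calabi invariant. Hence some forcing $f(y,t)$ mixes $D_1$ completely, while every tracer of the cell outside $D_1\cup D_2$ returns exactly to its starting point after each period. In all these results the switches can be smoothed if the amplitude $\alpha$ may be ramped to zero around them, since this only reparametrizes time.

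The construction has limitations. The forcing is not small, and neither the forcing nor $T_*$ is explicit. No mixing rate is claimed, and the ergodicity of the particular forcing of Ref.~\cite{BCLLV} is not decided. The first limitation cannot be avoided altogether. By Eq.~(\ref{twist}) the period of the closed streamlines is not constant. At fixed $\alpha T$, Moser's twist theorem \cite{Twist} therefore leaves invariant curves inside the rolls for every forcing that is small enough together with finitely many $y$-derivatives.

In conclusion, a periodic displacement of the rolls that depends only on height and time can produce any area-preserving rearrangement supported inside a cell, subject to one necessary scalar condition. Such a forcing can stop all transport from cell to cell and mix each cell completely, up to the walls and the barriers, without any randomness.

\end{document}
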